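# Unoriented Dijkgraaf–Witten theory from discontinuous orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Young proved that a finite $\mathbb Z_2$-graded group with a twisted $n$-cocycle defines an unoriented lift of once-extended Dijkgraaf–Witten theory. We give a short direct proof. We orient each tangent space separately and allow discontinuous gauge transformations. Fields then glue as sets, and gauge groups are products over points. The theory is given by three formulas. Composition of 1-bordisms is currying of functions, and both compositions of 2-bordisms are Fubini's formula for finite sums.

## 1. Introduction

Fix $n\ge1$, an exact sequence of finite groups
$$1\to G\to\hat G\xrightarrow{\ \pi\ }\{\pm1\}\to1,$$
and a twisted cocycle $\hat\lambda\in Z^n(B\hat G;U(1)_\pi)$ with restriction $\lambda\in Z^n(BG;U(1))$.

Let $\mathrm{Cob}$ be the symmetric monoidal bicategory of unoriented closed $(n-2)$-manifolds, 1-bordisms and 2-bordisms, and let $\mathrm{Cob}^{\rm or}$ be its oriented version. For $n=1$ the only object is empty. Let $2\mathrm{Vect}$ be the bicategory of finitely semisimple $\mathbb C$-linear categories, with the Deligne product.

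Let $\mathrm{Bun}^{\rm or}(M)$ be the groupoid of principal $\hat G$-bundles $P\to M$ with an isomorphism from $P/G$ to the orientation cover. For closed $M$, pulling $\hat\lambda$ back to $\mathrm{Bun}^{\rm or}(M)\times M$ and integrating over $M$ gives the *transgression* $\tau_M$, a cocycle of degree $n-\dim M$.

**Theorem** (Young [Y, Theorems 4.1 and 4.2]). *There is a symmetric monoidal pseudofunctor $\mathcal Z:\mathrm{Cob}\to2\mathrm{Vect}$ with the following properties.*

*(a) Its restriction to $\mathrm{Cob}^{\rm or}$ is equivalent to the Dijkgraaf–Witten theory $\mathcal Z_G^\lambda$ of [MW, Definition 5.1].*

*(b) For closed $M$ of dimension $n$, $n-1$ or $n-2$, the value $\mathcal Z(M)$ is respectively the integral of $\tau_M$, the space of flat sections of the line bundle $\tau_M$, or the category of $\tau_M$-twisted vector bundles, all over $\mathrm{Bun}^{\rm or}(M)$.*

### Previous work

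The oriented theory is due to Dijkgraaf–Witten [DW] and Freed–Quinn [FQ]. Its extension to higher codimension was outlined in [F, FHLT]. Once-extended versions were constructed by Morton [Mo] in dimension three and by Müller–Woike [MW] in all dimensions. Faria Martins–Porter [FP] construct once-extended unoriented theories without cocycle or orientation twist.

The only proof of the full theorem known to me is Young's. It has four stages:

1. a bicategory of bordisms decorated with maps and homotopies over $B\mathbb Z_2$;
2. an invertible field theory on it, defined by coends, adapting [MW];
3. a functor to a bicategory of spans of groupoids carrying 2-vector bundles, adapting Schweigert–Woike [SW2];
4. the theorem of [SW1] that parallel sections form a symmetric monoidal pseudofunctor on those spans.

### What is new

The new contribution is the proof, which constructs $\mathcal Z$ without any of these stages. It needs no coends, homotopy pullbacks or Beck–Chevalley isomorphisms, and it does not use the existence of the oriented theory. Beyond textbook topology and algebra, it quotes two general facts about monoidal bicategories, stated in §3. The papers [MW, SW1, SW2] enter only in §6, to supply the definition of $\mathcal Z_G^\lambda$. Young's auxiliary results on general homotopy field theories are neither used nor reproved.

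The formulas are the finite path integrals expected from [F]. The simplification comes from the model of fields, which is a lattice gauge theory in which every point is a vertex. Several ingredients are borrowed:

- local orientations at vertices, from unoriented state sums such as [BBC+];
- fundamental chains, from [FQ, MW];
- transgression by shuffle products, from [Wi];
- the use of strict fibres in place of homotopy fibres, as in [FP].

Statements (a) and (b) depend only on the class of $\hat\lambda$, so we assume that $\hat\lambda$ is normalised.

## 2. Fields and phases

A *signed space* is a compact polyhedron $M$ with a functor $w:\Pi M\to\{\pm1\}$, where $\Pi M$ is the fundamental groupoid on all points of $M$. Maps of signed spaces preserve $w$.

A *field* on $M$ is a functor $a:\Pi M\to\hat G$ with $\pi a=w$. The group $G^M$ of **all** functions $M\to G$ acts on fields by
$$(ga)(\gamma)=g(m')\,a(\gamma)\,g(m)^{-1},\qquad \gamma:m\to m'.$$
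Let $\mathcal F(M)$ be the action groupoid. We write $g$ also for the arrow $a\to ga$. For any subset $U\subset M$, we regard $G^U$ as a subgroup of $G^M$, extending by $1$.

If $a$ is a field on a compact subpolyhedron $N\subset M$, let $F(M;a)$ be the set of its extensions to $M$, with the action of $G^{M\setminus N}$.

**Lemma 1.**

*(i) $F(M;a)$ has finitely many orbits and finite stabilisers.*

*(ii) If $M$ deformation retracts to $N$, then $F(M;a)$ is a single free orbit.*

*(iii) If $M$ is glued from two manifolds along a collared face, a field on $M$ is the same as a pair of fields on the pieces that agree on the face.*

*Proof.* Choose a finite set $P$ meeting every component of $M$ and of $N$. Join each $m\notin P$ to $P$ by a path $\gamma_m$, inside $N$ if $m\in N$. A field amounts to a sign-preserving functor on the full subgroupoid $\Pi(M,P)$, together with an element of the coset $\pi^{-1}(w(\gamma_m))$ for each $m\notin P$.

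The elements with $m\in N$ are prescribed by $a$. The group $G^{M\setminus(N\cup P)}$ permutes the choices of the others simply transitively. What remains is the finite group $G^{P\setminus N}$ acting on the sign-preserving functors $\Pi(M,P)\to\hat G$ that agree with $a$ on $\Pi(N,P\cap N)$. These are finite in number, since $\Pi(M,P)$ is finitely generated. This proves (i).

For (ii), take $P\subset N$, so that $\Pi(M,P)=\Pi(N,P)$. Part (iii) is the van Kampen theorem for groupoids [Br], which says that $\Pi M$ is the pushout of the fundamental groupoids of the pieces. ∎

### Sums

Let a group $K$ act on a set $F$ with finitely many orbits and finite stabilisers $K_A$. For an invariant vector-valued function $u$, put
$$\int_Fu=\sum_{[A]\in F/K}\frac{u(A)}{|K_A|}.$$
Let $(K',F')$ be another such action, let $K\to K'$ be a surjection with kernel $L$, and let $F\to F'$ be equivariant. Then $L$ acts on each fibre $F_b$, and *Fubini's formula* holds:
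$$\int_Fu=\int_{b\in F'}\int_{F_b}u.\tag{1}$$
Indeed, for $A\in F_b$, the group $K'_b$ permutes the $L$-orbits in $KA\cap F_b$ transitively, with stabiliser $K_A/L_A$. So there are $|K'_b||L_A|/|K_A|$ such orbits. Each has weight $1/(|K'_b||L_A|)$ on the right of (1).

### Phases

For a simplicial set whose edges carry a $\pm1$-valued cocycle $w$, we use normalised chains with the twisted boundary
$$\partial\sigma=w(\sigma_{01})\,d_0\sigma+\sum_{i>0}(-1)^id_i\sigma .$$
This applies to the singular complex of a signed space, to $B\hat G$ with sign $\pi$, and to the nerve of $\mathcal F(M)$ with trivial sign. The cocycle $\hat\lambda$ is a homomorphism $C_n(B\hat G)\to U(1)$ that kills boundaries.

The shuffle product satisfies
$$\partial(s\times c)=\partial s\times c+(-1)^{\dim s}s\times\partial c.$$
This follows from the untwisted formula on the double covers defined by the signs.

The functor $\mathrm{ev}:\mathcal F(M)\times\Pi M\to\hat G$ sends $(g:a\to ga,\ \gamma:m\to m')$ to $g(m')a(\gamma)$. It preserves signs. For a $k$-chain $s$ of $\mathcal F(M)$ and an $(n-k)$-chain $c$ of $M$, define
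$$\tau_c(s)=\hat\lambda\big(\mathrm{ev}_*(s\times c)\big).$$
Then $\tau_c(s)=1$ for degenerate $s$, and
$$\tau_{c+c'}=\tau_c\,\tau_{c'},\qquad \tau_{f_*c}(s)=\tau_c(f^*s)\tag{2}$$
for signed maps $f$. In particular, if $c$ lies in a subspace, $\tau_c(s)$ depends only on the restriction of $s$ to it. Since $\hat\lambda$ kills boundaries, we have *Stokes' formula*:
$$\tau_c(\partial s)=\tau_{\partial c}(s)^{(-1)^{k+1}}\qquad(\dim s=k,\ \dim c=n+1-k).\tag{3}$$
Finally, let $p:I\times X\to X$ be the projection, where $I=[0,1]$. A point has no normalised chains in positive degree, so
$$p_*(\kappa\times c)=0\quad\text{for every chain $\kappa$ of positive degree on $I$.}\tag{4}$$

## 3. Markings

A *pointwise orientation* of a compact $d$-manifold $M$ is an orientation of each tangent space, with no continuity required. It makes $M$ a signed space: $w(\gamma)=1$ exactly when transport along $\gamma$ matches the orientations at its ends. The chains of §2 are then the singular chains with coefficients in the orientation system.

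A *fundamental chain* is a representative of $[M]\in H_d(M,\partial M)$. We use three standard facts.

- **(F1)** Every fundamental cycle of $\partial M$ bounds a fundamental chain.
- **(F2)** Two fundamental chains with the same boundary differ by a boundary.
- **(F3)** If two manifolds are glued along a face, a sum of fundamental chains whose boundaries cancel on that face is fundamental.

The first two follow from the exact sequence of the pair, since $\partial[M]=[\partial M]$ and $H_d(\partial M)=0$. The third is checked in local homology at interior points of the pieces.

A *marking* of an object $X$ is a pointwise orientation and a fundamental cycle $x$. A marking of a 1-bordism $Y:X_0\to X_1$ between marked objects consists of:

- a pointwise orientation which along $X_i$ is the forward collar direction followed by the orientation of $X_i$;
- a fundamental chain $y$ with $\partial y=x_1-x_0$.

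Markings exist by (F1). Composites and disjoint unions are marked by adding chains. The identity $I\times X$ has the product orientation and the chain $I\times x$. We do not mark 2-bordisms.

### The formal reduction

The bicategory $\mathrm{Cob}$ underlies a symmetric monoidal double category $\mathbb B$, whose second kind of arrows (the *tight* arrows) are diffeomorphisms of objects [SP, §3.1.4]. We quote two general results.

- **(Q1)** [HS, Theorems 1.1 and 1.2]. Consider symmetric monoidal double categories whose tight arrows are invertible and have companions. Their underlying bicategories are symmetric monoidal. Strong symmetric monoidal double functors between them induce symmetric monoidal pseudofunctors, compatibly with composition.
- **(Q2)** [SP, Theorem 2.25]. A symmetric monoidal pseudofunctor that is a biequivalence has a symmetric monoidal inverse.

Let $\mathbb B_{\rm m}$ be $\mathbb B$ with marked objects, marked 1-bordisms and marking-preserving tight arrows. Companions are cylinders. The forgetful pseudofunctor $\mathrm{Cob}_{\rm m}\to\mathrm{Cob}$ of underlying bicategories is surjective on objects, surjective on 1-morphisms with given ends, and locally fully faithful. By (Q2) it is a symmetric monoidal equivalence.

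For the target, let $\Gamma$ be a groupoid equivalent to a finite one, with a normalised 2-cocycle $\alpha$. Write $(g,h)$ for the 2-simplex "$g$, then $h$". An object $E$ of $\mathrm{Rep}(\Gamma,\alpha)$ consists of finite-dimensional spaces $E(a)$ and linear maps $E(g)$ with
$$E(1)=1,\qquad E(hg)=\alpha(g,h)\,E(h)E(g).$$
This category is finitely semisimple by Maschke's theorem. The external product $E\boxtimes E'$ exhibits $\mathrm{Rep}(\Gamma\times\Gamma',\alpha\alpha')$ as the Deligne product. So natural transformations out of it can be specified, and compared, on external products.

Hence the pairs $(\Gamma,\alpha)$ form a symmetric monoidal double category $\mathbb V$. Its tight arrows are isomorphisms of pairs, its other arrows are linear functors between the categories $\mathrm{Rep}$, and its cells are natural transformations. The companion of an isomorphism is the induced functor. The underlying symmetric monoidal bicategory is equivalent to $2\mathrm{Vect}$.

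It therefore suffices to construct a strong symmetric monoidal double functor $Z:\mathbb B_{\rm m}\to\mathbb V$. All our definitions are natural in marking-preserving diffeomorphisms, which act by relabelling fields. A general cell of $\mathbb B_{\rm m}$ is a 2-bordism combined with such a relabelling of its ends. We suppress these relabellings.

## 4. The three formulas

### Objects

By (3), $\tau_x$ is a normalised 2-cocycle. Define
$$Z(X)=\mathrm{Rep}(\mathcal F(X),\tau_x).\tag{I}$$

### 1-bordisms

Let $Y:X_0\to X_1$ and $E\in Z(X_0)$, and let $a$ be a field on $X_1$. A *function over $a$* assigns a vector $\phi(b)\in E(b|X_0)$ to each $b\in F(Y;a)$. An element $g\in G^Y$ turns $\phi$ into a function over $ga$:
$$(g\phi)(gb)=\tau_y(g)\,E(g|X_0)\,\phi(b),\tag{5}$$
where $g$ on the right is the arrow $b\to gb$. Formula (3) gives
$$\tau_y(hg)\,\tau_{x_0}(g,h)=\tau_{x_1}(g,h)\,\tau_y(h)\,\tau_y(g),$$
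and therefore
$$(hg)\phi=\tau_{x_1}(g,h)\;h(g\phi).\tag{6}$$
The scalar in (6) is $1$ if $g$ or $h$ lies in the normal subgroup $G^{Y\setminus X_1}$. In particular, this subgroup acts linearly. Define
$$(Z(Y)E)(a)=\{\text{functions over $a$ invariant under }G^{Y\setminus X_1}\}.\tag{II}$$
Evaluation at orbit representatives identifies this space with
$$\bigoplus_{[b]}E(b|X_0)^{\mathrm{Stab}(b)},\tag{7}$$
where the stabilisers act through (5). It is finite-dimensional by Lemma 1(i).

If $\phi$ is invariant, then by (6) and normality $g\phi$ is invariant and depends only on $g|X_1$. By (6) again, $Z(Y)E$ is an object of $Z(X_1)$. It is linear and functorial in $E$.

### 2-bordisms

Let $W:Y_0\Rightarrow Y_1$, where $Y_j:X_0\to X_1$. Its boundary consists of $Y_0$, $Y_1$ and the sides $S=I\times(X_0\sqcup X_1)$. Call a field or gauge transformation on $W$ *straight* if its restriction to $S$ is pulled back from $X_0\sqcup X_1$.

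Let $t$ be the direction from $Y_0$ to $Y_1$, and $v$ the direction from $X_0$ to $X_1$. Orient $W$ along $Y_j$ by $(t,Y_j)$ and along $S$ by $(t,v,X_i)$. These prescriptions agree at the corners. Extend them arbitrarily to a pointwise orientation of $W$.

Choose a 1-chain $\iota$ on $I$ running from $0$ to $1$. By (F1) there is a fundamental chain $z$ with
$$\partial z=y_1-y_0-\iota\times(x_1-x_0).\tag{8}$$

For a field $b$ on $Y_1$, let $F(W;b)$ denote the set of straight extensions of $b$, with the action of $G^{W\setminus(Y_1\cup S)}$. This is the situation of Lemma 1 with $N=Y_1\cup S$. For $A\in F(W;b)$, the fields $A|Y_0$ and $b$ have the same restrictions to $X_0$ and $X_1$. For an invariant function $\phi$ on $Y_0$, define
$$(Z(W)\phi)(b)=\int_{A\in F(W;b)}\tau_z(A)\,\phi(A|Y_0).\tag{III}$$

**Lemma 2.** *Formula (III) defines a natural transformation $Z(Y_0)\Rightarrow Z(Y_1)$ that is independent of all choices.*

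*Proof.* For straight $A$ and $g$, formulas (3), (4) and (8) give $\tau_z(gA)\,\tau_{y_0}(g)=\tau_{y_1}(g)\,\tau_z(A)$. By (5),
$$\tau_z(gA)\,(g\phi)(gA|Y_0)=\tau_{y_1}(g)\,E(g|X_0)\,\big[\tau_z(A)\,\phi(A|Y_0)\big].\tag{9}$$
If $g$ is trivial on $Y_1\cup S$, then $g\phi=\phi$, and (9) says that the integrand is invariant. So the integral is defined.

Any $g\in G^{Y_1}$ has a straight extension, which maps $F(W;b)$ isomorphically to $F(W;gb)$. Integrating (9) gives $Z(W)(g\phi)=g\,Z(W)\phi$. For $g|X_1=1$, this says that $Z(W)\phi$ is invariant. For general $g$, it says that $Z(W)$ is a morphism in $Z(X_1)$. Naturality in $E$ is immediate.

There were three choices. For fixed $\iota$, the chain $z$ is unique up to a boundary by (F2), and a boundary does not affect $\tau_z(A)$. Replacing $\iota$ by $\iota+\partial\kappa$ replaces $z$ by $z-\kappa\times(x_1-x_0)$. By (4), this does not affect $\tau_z(A)$ for straight $A$.

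Finally, suppose the pointwise orientation is reversed on a set $D$ of interior points. Choose $\varsigma\in\hat G\setminus G$, and let $k:W\to\hat G$ equal $\varsigma$ on $D$ and $1$ elsewhere. Then $A\mapsto kA$ and $g\mapsto kgk^{-1}$ identify the old fields and gauge transformations with the new ones, changing nothing on $\partial W$.

The natural transformation $k:A\Rightarrow kA$ is a homotopy rel $\partial W$ between two maps $\mathrm{Sing}\,W\to B\hat G$. It transports coefficients by the sign $\pi k$, which is exactly the change of orientation. So, reading $z$ as a chain with coefficients in the orientation system, $A_*z$ and $(kA)_*z$ differ by a boundary. The phases agree, and hence so do the integrals. ∎

In particular, $Z(W)$ depends only on the diffeomorphism class of $W$ rel boundary.

## 5. $Z$ is a symmetric monoidal functor

**Step 1: composition of 1-bordisms.** Let $Y:X_0\to X_1$ and $Y':X_1\to X_2$. An element $\Phi$ of $(Z(Y')Z(Y)E)(a)$ is a function of a field $b'$ on $Y'$, whose values are functions of a matching field $b$ on $Y$. By Lemma 1(iii), it is a single function on fields on $Y'\circ Y$:
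$$\phi(b'\cup b)=\Phi(b')(b).\tag{10}$$

All the values $\Phi(b')$ are invariant exactly when $\phi$ is invariant under $G^{Y\setminus X_1}$. When this holds, (10) intertwines the operations (5) for every $g\in G^{Y'\circ Y}$, because $\tau_{y'}\tau_y=\tau_{y'+y}$. Thus $\Phi$ is invariant exactly when $\phi$ is also invariant under $G^{Y'\setminus X_2}$. Since
$$G^{(Y'\circ Y)\setminus X_2}=G^{Y'\setminus X_2}\times G^{Y\setminus X_1},$$
formula (10) is a natural isomorphism $Z(Y')Z(Y)\cong Z(Y'\circ Y)$.

**Step 2: units.** By Lemma 1(ii), the map
$$(Z(I\times X)E)(a)\to E(a),\qquad\phi\mapsto\phi(p^*a),\tag{11}$$
is bijective. It commutes with each $g\in G^X$, since $\tau_{I\times x}(p^*g)=1$ by (4). So $Z(I\times X)\cong\mathrm{id}$.

**Step 3: vertical composition.** Let $W:Y_0\Rightarrow Y_1$ and $W':Y_1\Rightarrow Y_2$. By (F3), the chain $z'+z$ is a permitted choice for the composite, with $\iota$ the sum of the two interval chains. Restriction $F(W'\cup W;b)\to F(W';b)$ is surjective on gauge groups. Its fibre over $A'$, with the action of the kernel, is $F(W;A'|Y_1)$. By (1),
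$$(Z(W'\cup W)\phi)(b)=\int_{A'}\tau_{z'}(A')\int_A\tau_z(A)\,\phi(A|Y_0)=(Z(W')Z(W)\phi)(b).$$

**Step 4: horizontal composition.** Let $W:Y_0\Rightarrow Y_1$ and $W':Y_0'\Rightarrow Y_1'$ be glued along the wall $I\times X_1$. Use the same $\iota$ for both. Then the wall terms in (8) cancel, and $z'+z$ is again a permitted choice.

Apply (1) to restriction to the wall. By Lemma 1(ii), the fields on the wall with the prescribed value on $1\times X_1$ form one free orbit, which contains the pulled-back field. The fibre over that field is $F(W';b')\times F(W;b)$, and the kernel is the product of the two gauge groups. Hence
$$(Z(W'\cup W)\phi)(b'\cup b)=\int_{A'}\int_A\tau_{z'}(A')\,\tau_z(A)\;\phi\big(A'|Y_0'\cup A|Y_0\big).$$
Under (10), this is the horizontal composite of $Z(W')$ and $Z(W)$.

**Step 5: structural 2-bordisms.** Let $q:Y_0\to Y_1$ be either a marking-preserving diffeomorphism, or the map collapsing an identity cylinder attached to one end of $Y_1$. In both cases $q$ is a signed map and $q_*y_0=y_1$, using (4) for the collapse. Let $W$ be the corresponding mapping cylinder or unitor. We claim that
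$$(Z(W)\phi)(b)=\phi(q^*b).\tag{12}$$

Here $W=I\times Y_0$, with its top identified with $Y_1$ by a diffeomorphism $f$. Either $f=q$, or $f$ is homotopic to $q$ rel boundary by sliding along collar lines. The homotopy is a map $r:W\to Y_1$ that restricts to $q$ on $Y_0$, to the identity on $Y_1$, and to the projection on $S$. It identifies the orientation cover of $W$ with the pullback of that of $Y_1$. Give $W$ the pulled-back pointwise orientation. This has the prescribed boundary values, because sliding along collar lines preserves product orientations.

Now $r$ is a signed map, and $F(W;b)$ is the free orbit of $r^*b$ by Lemma 1(ii). By (4) and (8), $r_*z$ is an $n$-cycle in the $(n-1)$-manifold $Y_1$, so it is a boundary. Thus $\tau_z(r^*b)=\tau_{r_*z}(b)=1$, which proves (12).

Formula (12) shows that $Z$ preserves identity 2-bordisms. It also gives the coherence axioms for (10) and (11). Both sides of the associativity axiom send $\Phi$ to the function $b''\cup b'\cup b\mapsto\Phi(b'')(b')(b)$. Both sides of each unit axiom evaluate $\Phi$ at the pulled-back field on the cylinder. So $Z$ is a double functor.

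**Step 6: disjoint unions.** The groupoid $\mathcal F(\varnothing)$ is trivial, and
$$(\mathcal F(X\sqcup X'),\tau_{x+x'})\cong(\mathcal F(X)\times\mathcal F(X'),\tau_x\tau_{x'}).$$
On 1-bordisms, define
$$Z(Y)E\boxtimes Z(Y')E'\to Z(Y\sqcup Y')(E\boxtimes E'),\qquad \phi\otimes\phi'\mapsto\big[(b,b')\mapsto\phi(b)\otimes\phi'(b')\big].\tag{13}$$
This commutes with (5) by (2). It is invertible by (7), because orbits, stabilisers and spaces of invariants all multiply. It is natural in 2-bordisms, because the integral (III) for $W\sqcup W'$ is a product of two integrals.

The remaining axioms say that (13) is associative, unital and symmetric, and that it commutes with (10) and (11). The structural cells of $\mathbb B_{\rm m}$ in these axioms are mapping cylinders of marking-preserving diffeomorphisms. By (12), they only relabel fields. After evaluation at a field, the first three axioms are the corresponding identities for tensor products of vectors. The two sides of the fourth both give $\Phi_1(b_1')(b_1)\otimes\Phi_2(b_2')(b_2)$. The two sides of the fifth both give $\phi(p^*a)\otimes\phi'(p^*a')$.

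So $Z$ is strong symmetric monoidal. By §3 it gives a symmetric monoidal pseudofunctor $\mathcal Z:\mathrm{Cob}\to2\mathrm{Vect}$.

## 6. Identification of the theory

### Proof of (b)

Holonomy identifies $\mathrm{Bun}^{\rm or}(M)$ with the homotopy fibre over $w$ of
$$\mathrm{Fun}(\Pi M,\hat G)\to\mathrm{Fun}(\Pi M,\{\pm1\}).$$
This functor lifts isomorphisms, because $\pi$ is onto. So its homotopy fibre is equivalent to its strict fibre, which is $\mathcal F(M)$. For closed $M$ with fundamental cycle $c$, the cocycle $\tau_c$ is the transgression by definition. Statement (b) is now (III), (II) and (I) with empty boundary. ∎

For example, $\mathbb{RP}^2$ has a fundamental cycle consisting of one triangle $\sigma$, with $d_0\sigma=d_2\sigma$ the nontrivial loop and $d_1\sigma$ constant. For $n=2$, formula (III) gives
$$\mathcal Z(\mathbb{RP}^2)=\frac1{|G|}\sum_{\varsigma\in\hat G\setminus G,\ \varsigma^2=1}\hat\lambda(\varsigma,\varsigma),$$
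in agreement with [Y, §4.4].

### Proof of (a)

An orientation is a pointwise orientation with $w=1$. As in §3, choosing fundamental chains changes $\mathrm{Cob}^{\rm or}$ only by an equivalence. So we may compute the restriction of $\mathcal Z$ using the given orientations. Fields then take values in $G$, and (I)–(III) become the finite path integrals of $(G,\lambda)$.

It remains to compare these with the particular model $\mathcal Z_G^\lambda=\mathrm{Par}\circ\widehat T$ of [MW]. We recall each part of its definition and evaluate it on marked manifolds.

**Fields.** That model uses the groupoid $\mathcal M(M)$ of maps $M\to|BG|$ and classes of homotopies. Fix a retraction $\rho:\Pi|BG|\to G$, and represent the class of $\lambda$ by the singular cocycle $\theta=\rho^*\lambda$. The holonomy functor $\xi\mapsto\rho\circ\Pi\xi$ is an equivalence $\mathcal M(M)\to\mathcal F(M)$, strictly natural in $M$. If a family $H:\Delta^k\times M\to|BG|$ gives the $k$-simplex $s$ of $\mathcal F(M)$, then by definition
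$$\theta\big(H_*(\Delta^k\times c)\big)=\tau_c(s).\tag{14}$$
Restriction to a face lifts isomorphisms in both models: by homotopy extension in $\mathcal M$, and by extension by $1$ in $\mathcal F$. So limits and integrals over homotopy fibres in $\mathcal M$ can be computed over strict fibres in $\mathcal F$.

**The classical theory $T$** [MW, §3]. A fundamental cycle $x$ is a simple object generating $T(X,\xi)$. A fundamental chain $y$ gives an isomorphism $T(Y,\varphi)x_0\cong x_1$. So markings identify $T(X,\xi)$ with $\mathrm{Vect}$ and $T(Y,\varphi)$ with the identity functor.

The composition and monoidal constraints of $T$ add chains. Its unit constraint projects $I\times x$ to $X$, where it becomes zero. So all these constraints become identities. A 2-bordism $(W,\psi)$ becomes the scalar $\theta(\psi_*z)$, with $z$ as in (8).

**The functor $\widehat T$** [SW2, §3.1]. This evaluates $T$ on homotopies. A homotopy on $X$ is a map on the 1-bordism $I\times X$, so it acts by the identity functor. The remaining data are the values of $T$ on the following 2-bordisms.

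| Input | 2-bordism | Chain | Value, by (14) |
|---|---|---|---|
| homotopies $g,h$ on $X$ | $\Delta^2\times X$, from the edges $g,h$ to the edge $hg$ | $-\Delta^2\times x$ | $\tau_x(g,h)^{-1}$ |
| a homotopy $g$ on $Y$ | $I\times Y$, from $(I\times X_1)\circ Y$ to $Y\circ(I\times X_0)$ | $I\times y$ | $\tau_y(g)$ |
| a map $A$ on $W$ | $W$, from $(I\times X_1)\circ Y_0$ to $Y_1\circ(I\times X_0)$ | $z$ | $\tau_z(A)$ |

Strictly speaking, constant sides must be inserted to make these spaces into 2-bordisms. Collapsing the sides again takes a chain satisfying (8) to a fundamental chain with the same boundary as the one listed, by (4). By (F2), the value is as stated.

**The functor $\mathrm{Par}$** [SW1, §4.2; SW2, Proposition 3.3].

- On $X$, it takes parallel sections. By the first row of the table, these are spaces $E(a)$ and maps $E(g)$ with $E(h)E(g)=\tau_x(g,h)^{-1}E(hg)$. This is (I).

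- On $Y$, it pulls $E$ back to $\mathcal M(Y)$ and applies the second row, giving the maps $\tau_y(g)E(g|X_0)$. It then takes the limit over the homotopy fibre of $\mathcal M(Y)\to\mathcal M(X_1)$ at $a$, whose objects are pairs $(b,\ b|X_1\to a)$. Computed on the strict fibre, this limit is (II). An arrow $h:a\to a'$ sends $(b,1)$ to $(b,h)$, and any lift $g$ of $h$ identifies the latter with $(gb,1)$. So $h$ acts by (5).

- On $W$, it pulls $\phi$ back to $\mathcal M(W)$, applies the third row, and integrates over the homotopy fibre of $\mathcal M(W)\to\mathcal M(Y_1)$ at $b$. By Lemma 1(ii) applied to the sides, this fibre is equivalent to the action groupoid of $F(W;b)$. For straight fields, transport along the sides is the identity. The result is (III).

- The composition, unit and monoidal constraints of $\mathrm{Par}\circ\widehat T$ are those of $T$ combined with canonical maps of limits. These maps are the identification of an iterated limit with a single limit, projection at the constant field on the cylinder, and the tensor product of sections. Each is determined by its composites with the projections $\phi\mapsto\phi(b)$. They are therefore (10), (11) and (13).

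Pullback along $\mathcal M\to\mathcal F$ thus gives equivalences $Z(X)\to\mathcal Z_G^\lambda(X)$ that commute with external products. It also gives isomorphisms between the functors assigned to each $Y$. By the list above, these isomorphisms commute with every 2-bordism and every constraint. They form a symmetric monoidal equivalence, which proves (a) and completes the proof of the theorem. ∎

## References

[BBC+] M. Barkeshli, P. Bonderson, M. Cheng, C.-M. Jian, K. Walker, *Reflection and time reversal symmetry enriched topological phases of matter: path integrals, non-orientable manifolds, and anomalies*, Comm. Math. Phys. 374 (2020).

[Br] R. Brown, *Topology and Groupoids*, BookSurge, 2006.

[DW] R. Dijkgraaf, E. Witten, *Topological gauge theories and group cohomology*, Comm. Math. Phys. 129 (1990).

[F] D. Freed, *Higher algebraic structures and quantization*, Comm. Math. Phys. 159 (1994).

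[FHLT] D. Freed, M. Hopkins, J. Lurie, C. Teleman, *Topological quantum field theories from compact Lie groups*, CRM Proc. Lecture Notes 50 (2010).

[FP] J. Faria Martins, T. Porter, *A categorification of Quinn's finite total homotopy TQFT with application to TQFTs and once-extended TQFTs derived from strict omega-groupoids*, arXiv:2301.02491.

[FQ] D. Freed, F. Quinn, *Chern–Simons theory with finite gauge group*, Comm. Math. Phys. 156 (1993).

[HS] L. Wester Hansen, M. Shulman, *Constructing symmetric monoidal bicategories functorially*, arXiv:1910.09240.

[Mo] J. Morton, *Cohomological twisting of 2-linearization and extended TQFT*, arXiv:1003.5603.

[MW] L. Müller, L. Woike, *Parallel transport of higher flat gerbes as an extended homotopy quantum field theory*, arXiv:1802.10455.

[SP] C. Schommer-Pries, *The classification of two-dimensional extended topological field theories*, arXiv:1112.1000.

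[SW1] C. Schweigert, L. Woike, *A parallel section functor for 2-vector bundles*, arXiv:1711.08639.

[SW2] C. Schweigert, L. Woike, *Extended homotopy quantum field theories and their orbifoldization*, arXiv:1802.08512.

[Wi] S. Willerton, *The twisted Drinfeld double of a finite group via gerbes and finite groupoids*, Algebr. Geom. Topol. 8 (2008).

[Y] M. B. Young, *Orientation twisted homotopy field theories and twisted unoriented Dijkgraaf–Witten theory*, arXiv:1810.04612.
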